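\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\CK}{\mathcal{CK}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\brak}[1]{\langle #1\rangle}
\newcommand{\hw}{\widehat{w}}
\newcommand{\head}[1]{\medskip\noindent\underline{\textsc{#1:}}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A Short Proof of Pseudo-Gevrey Smoothing for the\\ Passive Scalar Equation near Couette}
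\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the pseudo-Gevrey smoothing theorem of Bedrossian, He, Iyer and Wang for a passive scalar carried by a time-dependent shear flow near Couette in $\mathbb T\times[-1,1]$. Their iterated commutator method is replaced by a pointwise comparison of the weights at neighboring orders of differentiation. For the same functionals, the argument gives more:
\begin{itemize}
\item[(1)] every error term is absorbed by the dissipation;
\item[(2)] only part of the hypotheses on the shear flow is needed;
\item[(3)] the time range grows from $\nu^{-1/3-\eta}$ to $\nu^{-1+\zeta}$, for any $\zeta>0$.
\end{itemize}
\end{abstract}

\setcounter{tocdepth}{2}
{\small\tableofcontents}

\section{Introduction}

Let $0<\nu\le1$, and let $\omega$ be a real solution on $\mathbb T\times[-1,1]$ of
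\begin{equation}\label{PS}
\p_t\omega+(y+U(t,y))\p_x\omega=\nu\Delta\omega+f,\qquad
\omega|_{y=\pm1}=0,\qquad \omega|_{t=0}=\omega_{\rm in}.
\end{equation}
The case of interest is that of a datum $\omega_{\rm in}\in L^2$ supported in $\{|y|<\frac14\}$. Bedrossian, He, Iyer and Wang \cite[Theorem 2.1]{BHIWa} proved that $\omega$ is then Gevrey regular away from the initial support, uniformly in $\nu$. This is a main tool in their nonlinear stability theorem for Couette flow with Navier boundary conditions \cite{BHIWb}. Our purpose is to reprove it by a simpler argument. The paper \cite{BHIWa} also contains a separate theorem on Poisson's equation, which the passive scalar theorem does not use and which we do not treat.

\subsection{Passive Scalar Equation}

Solutions that are very regular near a wall, and less regular elsewhere, appear in the work on the inviscid limit in \cite{Mae,KVW}. Co-normal derivatives were used for the Navier condition in \cite{MR}. For the Euler equations near Couette, vorticity that reaches the walls has recently been treated by other methods in \cite{HIZ}. As for the theorem considered here, the only earlier proof we know is the original one. It occupies Sections 4 and 5 of \cite{BHIWa} and takes its product lemmas from \cite{BHIWb}.

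\head{The Adapted Vector Field}
Following \cite{BHIWa}, which adapts the coordinates of \cite{BM,BMV}, let $v(t,y)$ solve
\begin{equation}\label{eq:v}
\p_t\big(t(v-y)\big)=U+\nu t\,v_{yy},\qquad v_y|_{y=\pm1}=1,
\end{equation}
and set
\[
D=v_y^{-1}\p_y,\qquad \Gamma=D+t\p_x,\qquad
G=v_t-\nu v_{yy},\qquad H=v_y-1,\qquad Z=v_y^2-1.
\]
One measures $\p_x^m\Gamma^n\omega$ against a weight that contains a Gevrey coefficient, a cutoff $\chi_{m+n}$, a power $q^n$ of a function vanishing at the walls, a factor $\brak t^{-n}$ and a Gaussian $e^W$.

\head{Ingredients of the Proof}
Three observations shorten the argument.
\begin{itemize}
\item \underline{The co-normal weight stays outside the derivatives.} In \cite{BHIWa} the dissipation controls $\nabla(q^n\p_x^m\Gamma^n\omega)$, and the resulting powers of $n/q$ are removed by an iteration in $n$. We use $q^n\nabla\p_x^m\Gamma^n\omega$ instead. A derivative of $q^n\chi_{m+n}$ is bounded pointwise by the weight one order lower, so a single step suffices.
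\item \underline{The coefficients are estimated in $L^\infty$.} The transport and viscous commutators then obey one pointwise convolution inequality. No splitting into high and low orders is needed.
\item \underline{No boundary terms occur.} In the $\p_y$ estimate we integrate by parts the sum of the vertical diffusion and the commutators. This sum vanishes on the walls, and the commutators are never differentiated.
\end{itemize}
The functionals and the commutator formula come from \cite{BHIWa}. So do two facts that we rely on: $\brak t^{-1}\Gamma$ costs one gradient, and $e^{-W}$ beats every power of $\nu$ where the cutoffs live. Energy estimates with a Gaussian weight are the integral maximum principle of Aronson \cite{Aro}; see also \cite{Gri}. Gaining one derivative on each of a sequence of nested regions goes back to Morrey and Nirenberg \cite{MN}. No result from these works is used in the proof.

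\section{Main Result: Parabolic Regularity}

\subsection{Preliminary Objects}

\head{Cutoff Functions}
Fix $s>1$ and $0<\sigma<s-1$. Put $\chi_0\equiv1$. For $n\ge1$, let $\chi_n(y)\in[0,1]$ be smooth, zero for $|y|\le\frac38$ and one for $|y|\ge\frac12$, with
\begin{equation}\label{chi}
\chi_{n-1}=1\ \text{ on }\supp\chi_n,\qquad |\chi_n'|\le Cn^{1+\sigma}\chi_{n-1}.
\end{equation}
The cutoffs of \cite{BHIWa} have these properties.

\head{Weight Functions}
Let $q(y)\in[0,1]$ be smooth, equal to $99(1-|y|)$ near the walls, and equal to $1$ for $|y|\le\frac{49}{50}$. In particular $q=1$ near the support of every $\chi_n'$. Let
\[
W=\frac{d^2}{K\nu(1+t)},\qquad d=\big(|y|-\tfrac14-L\eps\arctan t\big)_+,
\]
where the constant $K$ is large and $L\eps$ is small. It suffices that $K\ge32$ and $0\le L\eps\le\frac1{30}$. We have $-W_t\ge d^2/(K\nu(1+t)^2)=\frac K4\nu W_y^2$, and $d\ge\frac1{16}$ for $|y|\ge\frac38$. Therefore
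\begin{equation}\label{W}
8\nu W_y^2\le -W_t,\qquad\qquad W\ge\frac1{256K\nu(1+t)}\quad\text{for }|y|\ge\tfrac38 .
\end{equation}
With $\brak t=(1+t^2)^{1/2}$ and $0<\lambda_0\le\frac12$, define
\[
\lambda=\lambda_0\big(1+(1+t)^{-1/100}\big),\qquad \varphi=\brak t^{-1},\qquad
B_N=\Big(\frac{\lambda^N}{N!}\Big)^s,\qquad \ba_{m,n}=B_{m+n}\varphi^{1+n},
\]
and $\ba_n=\ba_{0,n}$. Finally, fix any sequence $\theta_0\ge\theta_1\ge\dots\ge1$. The one in \cite{BHIWa} is allowed, and so is $\theta_n\equiv1$.

\subsection{Parabolic Energy Functionals}

\head{Vorticity Norms}
Throughout, $j=(m,n)$ is a pair of nonnegative integers and $N=m+n$. We write
\[
\omega_j=\p_x^m\Gamma^n\omega,\qquad f_j=\p_x^m\Gamma^nf,\qquad u_j=q^n\omega_j,\qquad
p_j=\theta_n\ba_{m,n}\chi_Ne^W,\qquad w_j=q^np_j .
\]
The weights decrease in time: $\p_tp_j=-\kappa_jp_j$, where
\[
\kappa_j=(1+n)\frac{|\dot\varphi|}{\varphi}+sN\frac{|\dot\lambda|}{\lambda}+|W_t|.
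\]
A star indicates summation over $j$. Thus $\|F_j\|_*^2=\sum_j\|F_j\|_{L^2}^2$, and $\brak{\cdot,\cdot}_*$ is the associated inner product. Let $\Lambda^\gamma=1$, $\Lambda^\mu=\sqrt\nu\,\p_x$ and $\Lambda^\alpha=\sqrt\nu\,\p_y$. For $\iota\in\{\gamma,\mu,\alpha\}$, the energy, dissipation, Cauchy--Kovalevskaya and source functionals are
\begin{align*}
\E^{(\iota)}&=\|p_j\Lambda^\iota u_j\|_*^2,&
\D^{(\iota)}&=\nu\|p_j\nabla\Lambda^\iota u_j\|_*^2,\\
\CK^{(\iota)}&=\|\sqrt{\kappa_j}\,p_j\Lambda^\iota u_j\|_*^2,&
\I^{(\iota)}&=\brak{p_j\Lambda^\iota(q^nf_j),\,p_j\Lambda^\iota u_j}_* .
\end{align*}
In the notation of \cite{BHIWa}, $\CK^{(\iota)}=\CK^{(\iota;\varphi)}+s\,\CK^{(\iota;\lambda)}+\CK^{(\iota;W)}$.

\head{Coordinate System Functionals}
Put $H_n=q^nD^nH$ and $G_n=q^nD^nG$. We assume that, for $0\le t\le T$,
\begin{gather}
\|U_y\|_{L^\infty}+\|v_y\|_{L^\infty}+\|v_y^{-1}\|_{L^\infty}+\|v_{yy}\|_{L^\infty}\le C_0,\label{H1}\\
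\nu^{1/2}\sum_{n\ge0}\ba_n^2\|\chi_ne^{W/2}\p_yH_n\|_{L^2_y}^2
+\sum_{n\ge1}\ba_n^2\|\chi_ne^{W/2}\p_yG_n\|_{L^2_y}^2
+\ba_1^2\|e^{W/2}G_1\|_{L^2_y}^2\le3\eps^2.\label{H2}
\end{gather}
Both follow from the hypotheses of \cite[Section 2.3]{BHIWa}. The Sobolev bounds assumed there give \eqref{H1}. The three terms in \eqref{H2} are at most $\E_H^{(\alpha)}$, $\E_G^{(\alpha)}$ and $\E_G^{(\gamma)}$, each of which is assumed there to be at most $\eps^2$.

\subsection{Main Theorem: Parabolic Estimates}

As in \cite{BHIWa}, the result is an a priori estimate. We take $v$, $f$ and $\omega$ to be smooth for $t>0$, each summand of the energies to be continuous at $t=0$, and the series $\I^{(\iota)}$ to converge in $L^1(0,T)$. These conventions are purely qualitative. Constants $C$ may depend on $s$, $\zeta$, $q$, $K$, $\theta_0$, $C_0$ and the constant in \eqref{chi}. They never depend on $\nu$, $t$, $\lambda_0$ or $\eps$.

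\begin{theorem}\label{thm:main}
Let $s>1$ and $0<\zeta<1$. There are $\lambda_*,\eps_*>0$ with the following property. Suppose that $\lambda_0\le\lambda_*$, $0\le\eps\le\eps_*$, $0<\nu\le1$, and that \eqref{H1}--\eqref{H2} hold on $[0,T]$ with $T\le\nu^{-1+\zeta}$. Then for $t\le T$ and $\iota\in\{\gamma,\mu\}$,
\begin{equation}\label{main1}
\E^{(\iota)}(t)+\int_0^t\big(\D^{(\iota)}+\CK^{(\iota)}\big)\,dt'
\le C\Big(\E^{(\iota)}(0)+\int_0^t|\I^{(\iota)}|\,dt'\Big).
\end{equation}
If $f$ vanishes on the walls, then also
\begin{equation}\label{main2}
\E^{(\alpha)}(t)+\int_0^t\big(\D^{(\alpha)}+\CK^{(\alpha)}\big)\,dt'
\le C\sum_{\iota\in\{\gamma,\mu,\alpha\}}\Big(\E^{(\iota)}(0)+\int_0^t|\I^{(\iota)}|\,dt'\Big).
\end{equation}
\end{theorem}

If $\omega_{\rm in}$ is supported in $\{|y|<\frac14\}$, only $j=(0,0)$ contributes at $t=0$, and $\E^{(\gamma)}(0)=\theta_0^2\|\omega_{\rm in}\|_{L^2}^2$. This is what makes \eqref{main1} a smoothing estimate.

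\begin{remark}
Theorem \ref{thm:main} with $\zeta=\frac23-\eta$ implies \cite[Theorem 2.1]{BHIWa}. The three inequalities there have additional nonnegative terms on the right, with prefactors $\eps\nu^{98}$ or $\eps\nu^{99}$. The longer time range was anticipated in \cite[Remark 1.2]{BHIWa}.

We have read the notation of that theorem as its proof does. The ratios $\dot\varphi/\varphi$ and $\dot\lambda/\lambda$ enter in absolute value. The quantities $H_n$ and $G_n$ carry the weight $q^n$. In the source terms, $q^n$ multiplies both $f_j$ and $\omega_j$ before $\Lambda^\iota$ acts, as in \cite[Section 4.4]{BHIWa}.
\end{remark}

\begin{remark}
The condition $f|_{y=\pm1}=0$ is implicit in \cite{BHIWa}: the $\alpha$ estimate there uses $\p_y^2\omega|_{y=\pm1}=0$, which is equivalent to it. It holds for the Navier--Stokes nonlinearity, and it cannot be dropped from either version of the theorem. Indeed, take $U=0$, $v=y$, $\eps=0$, $\nu=1$, $\omega_{\rm in}=0$ and $f=1$. Then $\I^{(\alpha)}=\I^{(\mu)}=0$ and $0\le\omega\le t$, so the right side of \eqref{main2} is $O(t^2)$ as $t\to0$. A sine expansion shows that the left side is at least a constant times
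\[
\|\p_y\omega\|_{L^2}^2\approx\sum_{k\text{ odd}}k^{-4}\big(1-e^{-\pi^2k^2t/4}\big)^2\gtrsim t^{3/2}.
\]
\end{remark}

The theorem follows from an energy inequality and a bound on its error terms. \emph{From now on all starred sums, including those in the functionals, are restricted to $N\le M$.} The constants will not depend on $M$. Our substitutes for the dissipation are
\[
X=X[\omega]=\|w_j\nabla\omega_j\|_*,\qquad
Y^2=X[\omega]^2+X[\p_x\omega]^2+\|w_j\p_y^2\omega_j\|_*^2 .
\]
Errors arise in two ways. The first is differentiation of $q^n$ and $\chi_N$. Set
\begin{gather*}
r_j=\theta_n\ba_{m,n}\chi_N'e^W,\qquad \beta_j=|p_j(q^n)'|+|r_j|,\\
R_1=\|\beta_j\omega_j\|_*,\qquad R_2=\|\beta_j\nabla\omega_j\|_*+\|p_j(q^n)''\omega_j\|_* .
\end{gather*}
The second is the commutator of $\Gamma^n$ with the equation,
\begin{equation}\label{Cj}
\C_j=\sum_{\ell=1}^n\binom n\ell\Big(\nu\,(D^\ell Z)\,D^2\omega_{m,n-\ell}-(D^\ell G)\,\Gamma\omega_{m,n-\ell}\Big).
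\end{equation}

\begin{proposition}[Section \ref{sec:energy}]\label{pro:energy}
Assume \eqref{H1}. Then
\begin{equation}\label{en:gamma}
\frac d{dt}\E^{(\gamma)}+\CK^{(\gamma)}+\frac32\nu X^2
\le2\I^{(\gamma)}+4\nu R_1X+2|\brak{w_j\omega_j,w_j\C_j}_*| .
\end{equation}
If $f$ vanishes on the walls, then
\begin{equation}\label{en:alpha}
\frac d{dt}\E^{(\alpha)}+\CK^{(\alpha)}+\nu^2\|w_j\p_y^2\omega_j\|_*^2
\le2\I^{(\alpha)}+C\D^{(\gamma)}+8\nu^2R_2^2+\|w_j\C_j\|_*^2 .
\end{equation}
\end{proposition}

\begin{proposition}[Section \ref{sec:comm}]\label{pro:comm}
Assume \eqref{H1}--\eqref{H2} with $\eps\le1$, and let $t\le\nu^{-1+\zeta}$. Then
\begin{align}
R_1&\le C\lambda^sX,& R_2&\le C\lambda^sY,\label{comm:R}\\
|\brak{w_j\omega_j,w_j\C_j}_*|&\le C\eps\nu X^2,& \|w_j\C_j\|_*&\le C\eps\nu Y.\label{comm:C}
\end{align}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By the product rule and \eqref{comm:R},
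\begin{equation}\label{compare}
\D^{(\gamma)}\le\nu(X+R_1)^2\le C\nu X^2,\qquad
\D^{(\alpha)}\le C\nu^2(Y+R_2)^2\le C\nu^2Y^2 .
\end{equation}
For $\lambda_*$ and $\eps_*$ small, Proposition \ref{pro:comm} turns \eqref{en:gamma} into
\begin{equation}\label{fin:gamma}
\frac d{dt}\E^{(\gamma)}+\CK^{(\gamma)}+\nu X^2\le2\I^{(\gamma)} .
\end{equation}
The function $\sqrt\nu\,\p_x\omega$ solves \eqref{PS} with source $\sqrt\nu\,\p_xf$, and its $\gamma$ functionals are the $\mu$ functionals of $\omega$. Hence $\D^{(\mu)}\le C\nu^2X[\p_x\omega]^2$ and
\begin{equation}\label{fin:mu}
\frac d{dt}\E^{(\mu)}+\CK^{(\mu)}+\nu^2X[\p_x\omega]^2\le2\I^{(\mu)} .
\end{equation}
Next add $\nu^2X^2+\nu^2X[\p_x\omega]^2$ to both sides of \eqref{en:alpha}. The last two terms of \eqref{en:alpha} total at most $C(\lambda^{2s}+\eps^2)\nu^2Y^2\le\frac12\nu^2Y^2$, so
\begin{equation}\label{fin:alpha}
\frac d{dt}\E^{(\alpha)}+\CK^{(\alpha)}+\frac12\nu^2Y^2\le2\I^{(\alpha)}+C\nu X^2+\nu^2X[\p_x\omega]^2 .
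\end{equation}
Integrate \eqref{fin:gamma}--\eqref{fin:alpha} in time. The first two inequalities control the integrals of the last two terms in \eqref{fin:alpha}. Now use \eqref{compare} and let $M\to\infty$. The left sides converge monotonically and the source terms converge in $L^1(0,t)$, which gives \eqref{main1} and \eqref{main2}.
\end{proof}

\section{Parabolic Regularity Estimates}\label{sec:energy}

This section proves Proposition \ref{pro:energy}. Write $b=y+U$ and $P=\p_t+b\p_x-\nu\Delta$.

\subsection{Commutator Structures}

\begin{lemma}\label{lem:eq}
For every $j$ we have $P\omega_j=f_j+\C_j$.
\end{lemma}

\begin{proof}
The fields $S=\p_t-v_tD+v\p_x$, $\p_x$ and $\Gamma$ are the coordinate fields of the variables $(t,\,x-tv,\,v)$, so they commute. Hence $D=\Gamma-t\p_x$ also commutes with $\p_x$ and $\Gamma$. We have $\p_y^2=v_y^2D^2+v_{yy}D$, and \eqref{eq:v} says that $b-v=tG$. Consequently
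\[
P=S+G\,\Gamma-\nu\p_x^2-\nu(1+Z)D^2 .
\]
Apply $\p_x^m\Gamma^n$ to $P\omega=f$. Since $G$ and $Z$ do not depend on $x$, the Leibniz rule gives \eqref{Cj}.
\end{proof}

\subsection{The $\gamma$ Estimate}

\begin{proof}[Proof of \eqref{en:gamma}]
Multiply the equation of Lemma \ref{lem:eq} by $w_j^2\omega_j$. This function vanishes on the walls, by the Dirichlet condition if $n=0$ and by the factor $q^n$ otherwise. The transport term integrates to zero in $x$, and we obtain
\[
\frac12\frac d{dt}\E^{(\gamma)}+\CK^{(\gamma)}+\nu X^2
=\I^{(\gamma)}+\brak{w_j\omega_j,w_j\C_j}_*-2\nu\brak{(\p_yw_j)\,\omega_j,\,w_j\p_y\omega_j}_* .
\]
Since $|\p_yw_j|\le|W_y|w_j+\beta_j$, the last term is at most
\[
4\nu\|W_yw_j\omega_j\|_*^2+\tfrac14\nu X^2+2\nu R_1X .
\]
By \eqref{W}, the first of these is at most $\frac12\CK^{(\gamma)}$.
\end{proof}

\subsection{The $\alpha$ Estimate}

\begin{proof}[Proof of \eqref{en:alpha}]
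Multiplying the equation of Lemma \ref{lem:eq} by $q^n$ gives
\[
\p_tu_j+b\p_xu_j-\nu\p_x^2u_j-q^nf_j=V_j,\qquad V_j:=q^n\big(\nu\p_y^2\omega_j+\C_j\big).
\]
Both $u_j$ and $q^nf_j$ vanish on the walls, and therefore so does $V_j$. Differentiate in $y$, multiply by $\nu p_j^2\p_yu_j$, and integrate the term $\p_yV_j$ by parts:
\begin{multline}\label{alpha:id}
\frac12\frac d{dt}\E^{(\alpha)}+\CK^{(\alpha)}+\nu^2\|p_j\p_x\p_yu_j\|_*^2\\
=\I^{(\alpha)}-\nu\brak{p_j\p_yu_j,\,b_yp_j\p_xu_j}_*
-\brak{\nu p_j\p_y^2u_j+2\nu(\p_yp_j)\p_yu_j,\ p_jV_j}_* .
\end{multline}
The term containing $b_y$ is at most $C\D^{(\gamma)}$. To treat the last term, put $A_j=\nu w_j\p_y^2\omega_j$. We have $\p_yp_j=W_yp_j+r_j$, and $u_j=\omega_j$ near $\supp r_j$. So the last inner product equals $\brak{A_j+e_j,\,A_j+w_j\C_j}_*$, where
\[
e_j=2\nu W_yp_j\p_yu_j+2\nu\big(p_j(q^n)'+r_j\big)\p_y\omega_j+\nu p_j(q^n)''\omega_j .
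\]
By \eqref{W}, $\|e_j\|_*^2\le\CK^{(\alpha)}+8\nu^2R_2^2$. Expanding the inequality $\|A_j+e_j+w_j\C_j\|_*^2\ge0$ gives
\[
2\brak{A_j+e_j,\,A_j+w_j\C_j}_*\ge\|A_j\|_*^2-\|e_j\|_*^2-\|w_j\C_j\|_*^2 .
\]
Inserting these bounds in \eqref{alpha:id} proves \eqref{en:alpha}.
\end{proof}

\section{Commutator Estimates}\label{sec:comm}

This section proves Proposition \ref{pro:comm}, whose hypotheses we assume. Note that $\lambda\le1$ and $\brak t\le2/\nu$.

\subsection{The Building Block}

Let $\hw_j$ be the weight one order below $w_j$:
\[
\hw_{m,n}=\varphi\,w_{m,n-1}\quad(n\ge1),\qquad \hw_{m,0}=w_{m-1,0}\quad(m\ge1),\qquad \hw_{0,0}=0 .
\]
Since $B_N=\lambda^sN^{-s}B_{N-1}$ and $\theta_n$ is nonincreasing,
\begin{equation}\label{step}
\theta_n\ba_{m,n}\,q^{(n-1)_+}\chi_{N-1}e^W\le\lambda^sN^{-s}\,\hw_j\qquad(N\ge1).
\end{equation}

\begin{lemma}\label{lem:down}
We have $\|\hw_j\omega_j\|_*\le CX$ and $\|\hw_j\nabla\omega_j\|_*\le CY$.
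\end{lemma}

\begin{proof}
From $\varphi\le1$, $t\varphi\le1$ and \eqref{H1}, every smooth $g$ satisfies
\begin{equation}\label{Gamma}
\varphi|\Gamma g|\le C|\nabla g|,\qquad \varphi|\nabla\Gamma g|\le C\big(|\nabla g|+|\nabla^2g|\big).
\end{equation}
If $n\ge1$, write $\omega_j=\Gamma\omega_{j'}$ with $j'=(m,n-1)$. If $n=0<m$, write $\omega_j=\p_x\omega_{j'}$ with $j'=(m-1,0)$. In both cases
\[
\hw_j|\omega_j|\le Cw_{j'}|\nabla\omega_{j'}|,\qquad
\hw_j|\nabla\omega_j|\le Cw_{j'}\big(|\nabla\omega_{j'}|+|\nabla^2\omega_{j'}|\big).
\]
Each $j'$ arises from at most two indices $j$. Square, integrate and sum.
\end{proof}

\subsection{Commutator Estimates, $R_1$ and $R_2$}

\begin{proof}[Proof of \eqref{comm:R}]
We have $\beta_{0,0}=0$. For $N\ge1$, \eqref{chi} and \eqref{step} give
\[
\beta_j\le C(n+N^{1+\sigma})\lambda^sN^{-s}\hw_j\le C\lambda^s\hw_j .
\]
So Lemma \ref{lem:down} bounds $R_1$ and the first part of $R_2$.

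It remains to bound $p_j(q^n)''\omega_j$, which is zero for $n=0$. For $n=1$, \eqref{step} bounds it by $C\lambda^s\hw_j|\omega_j|$. For $n\ge2$ we have $|(q^n)''|\le Cn^2q^{n-2}$ and
\[
p_jq^{n-2}\le\lambda^{2s}\big(N(N-1)\big)^{-s}\varphi\,\hw_{m,n-1} .
\]
As $n^2\le2N(N-1)$, \eqref{Gamma} yields $p_j|(q^n)''\omega_j|\le C\lambda^{2s}\hw_{m,n-1}|\nabla\omega_{m,n-1}|$. Lemma \ref{lem:down} applies again.
\end{proof}

\subsection{Commutator Estimates, $\C_j$}

Set $\rho_\ell=B_\ell\varphi^\ell q^\ell\chi_\ell$. For $0\le\ell\le n$ we have $B_N=\binom N\ell^{-s}B_\ell B_{N-\ell}$ and $\binom N\ell\ge\binom n\ell$. Also $\chi_N\le\chi_\ell\chi_{N-\ell}$, by \eqref{chi}. Therefore
\begin{equation}\label{submult}
w_{m,n}\le\binom n\ell^{-s}\rho_\ell\,w_{m,n-\ell},\qquad
\rho_n\le\binom n\ell^{-s}\rho_\ell\,\rho_{n-\ell}.
\end{equation}
Define
\[
c_\ell=\rho_\ell\big(|D^\ell Z|+|D^\ell G|\big)\quad(\ell\ge1),\qquad
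h_j=w_j\big(|D^2\omega_j|+|\Gamma\omega_j|\big).
\]
Then \eqref{Cj} and \eqref{submult} give the pointwise bound
\begin{equation}\label{conv}
w_j|\C_j|\le\sum_{\ell=1}^n\binom n\ell^{1-s}c_\ell\,h_{m,n-\ell}.
\end{equation}
We use two facts proved in Section \ref{sec:tech}. Lemma \ref{lem:conv} bounds such convolutions in $\ell^2$, and Lemma \ref{lem:coef} says that $\sum_\ell c_\ell^2\le C\eps^2\nu^4$ at every point.

\begin{proof}[Proof of \eqref{comm:C}]
By \eqref{H1}, $\|h_j\|_*\le C\brak tY$. Apply the two lemmas to \eqref{conv} at each point and integrate:
\[
\|w_j\C_j\|_*\le C\eps\nu^2\brak t\,Y\le C\eps\nu Y .
\]

For the other bound, only first derivatives may appear on the right. We move the factor
\[
\tau_N=\lambda^sN^{-s}q\chi_N\le1\qquad(N\ge1)
\]
from one side of the inner product to the other. Recall that $\C_{m,0}=0$. For $n\ge1$, multiplying \eqref{step} by $q\chi_N$ gives $w_j\le\tau_N\hw_j$. Hence, by Lemma \ref{lem:down},
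\begin{equation}\label{move}
|\brak{w_j\omega_j,w_j\C_j}_*|\le CX\,\|\tau_Nw_j\C_j\|_* .
\end{equation}
The sequence $\tau_N$ is nonincreasing, so $\tau_N\le\tau_{N-\ell+1}$ for $\ell\ge1$. Thus \eqref{conv} remains true with $\tau_Nw_j|\C_j|$ on the left and with $h$ replaced by $\widetilde h_{m,n}=\tau_{m+n+1}h_{m,n}$. Only indices with $m+n\le M-1$ occur in $\widetilde h$.

The factor $\tau$ raises the order of a weight by one:
\[
\tau_{m+n+1}w_{m,n}=q\,w_{m+1,n}=\frac{\theta_n}{\theta_{n+1}}\brak t\,w_{m,n+1}.
\]
This matches the identity $D^2\omega_{m,n}=D\omega_{m,n+1}-tD\omega_{m+1,n}$. Combining the two,
\[
\widetilde h_{m,n}\le C\brak t\big(w_{m,n+1}|\nabla\omega_{m,n+1}|+w_{m+1,n}|\nabla\omega_{m+1,n}|+w_{m,n}|\nabla\omega_{m,n}|\big),
\]
and all indices on the right have order at most $M$. The two lemmas now give
\[
\|\tau_Nw_j\C_j\|_*\le C\eps\nu^2\brak t\,X\le C\eps\nu X .
\]
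With \eqref{move}, this completes the proof.
\end{proof}

\subsection{Technical Lemmas}\label{sec:tech}

\begin{lemma}\label{lem:conv}
For nonnegative sequences $(x_\ell)$ and $(z_n)$,
\[
\sum_{n\ge0}\Big(\sum_{\ell=0}^n\binom n\ell^{1-s}x_\ell z_{n-\ell}\Big)^2
\le C\Big(\sum_\ell x_\ell^2\Big)\Big(\sum_nz_n^2\Big).
\]
\end{lemma}

\begin{proof}
Since $\binom n\ell\ge2^{\min(\ell,n-\ell)}$ and $s>1$, we have $\sum_\ell\binom n\ell^{2-2s}\le C$ uniformly in $n$. By Cauchy--Schwarz, the $n$th term on the left is at most $C\sum_\ell x_\ell^2z_{n-\ell}^2$. Sum over $n$.
\end{proof}

\begin{lemma}\label{lem:coef}
At every $y\in[-1,1]$ we have $\sum_{\ell\ge1}c_\ell^2\le C\eps^2\nu^4$.
\end{lemma}

\begin{proof}
We may assume $|y|\ge\frac38$, since otherwise every $c_\ell$ is zero. Let $F_n$ stand for $H_n$ with $n\ge0$, or for $G_n$ with $n\ge1$. Then $F_n(\pm1)=0$, by the factor $q^n$ or, for $H_0$, by \eqref{eq:v}. Integrate $\p_y(\chi_nF_n)$ from the nearer wall. As $W$ is nondecreasing in $|y|$,
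\[
e^{W/2}\chi_n|F_n|\le\|\chi_ne^{W/2}\p_yF_n\|_{L^2_y}+\|\chi_n'e^{W/2}F_n\|_{L^2_y}.
\]
The last term is zero for $H_0$, and it is at most $C\|e^{W/2}G_1\|_{L^2_y}$ for $G_1$. In the remaining cases, $F_n=DF_{n-1}$ on $\supp\chi_n'$, because $q=1$ nearby. Moreover $\ba_n|\chi_n'|\le C\ba_{n-1}\chi_{n-1}$ by \eqref{chi}. So in these cases
\[
\ba_n\|\chi_n'e^{W/2}F_n\|_{L^2_y}\le C\ba_{n-1}\|\chi_{n-1}e^{W/2}\p_yF_{n-1}\|_{L^2_y}.
\]
Since $\rho_n=\brak t\,\ba_nq^n\chi_n$, hypothesis \eqref{H2} now gives
\begin{equation}\label{HG}
\sum_{n\ge0}\rho_n^2|D^nH|^2+\sum_{n\ge1}\rho_n^2|D^nG|^2\le C\eps^2\nu^{-1/2}\brak t^2e^{-W}\le C\eps^2\nu^4 .
\end{equation}
The last step uses $W\ge\nu^{-\zeta}/(512K)$, which follows from \eqref{W} and $t\le\nu^{-1+\zeta}$.

Finally, $Z=2H+H^2$. By the Leibniz rule and \eqref{submult},
\[
\rho_n|D^n(H^2)|\le\sum_{\ell=0}^n\binom n\ell^{1-s}\big(\rho_\ell|D^\ell H|\big)\big(\rho_{n-\ell}|D^{n-\ell}H|\big).
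\]
Lemma \ref{lem:conv} and \eqref{HG} then give $\sum_n\rho_n^2|D^nZ|^2\le C\eps^2\nu^4$, as required.
\end{proof}

\end{document}
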